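# The exact Hölder exponent in the rigidity of circle homeomorphisms with a break

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharuk, Khanin and Kudryashov proved that a circle homeomorphism with a break and negative Schwarzian derivative is not $C^{2-\nu}$ conjugate, for small $\nu$, to the fractional linear map with the same break size $c$ and irrational rotation number $\rho$. We find the exact threshold and show that it is attained generically. For every $c\ne1$ and every irrational $\rho$ we define an exponent $\alpha_*(c,\rho)$. Any two piecewise $C^4$ maps with these data are $C^{1+\alpha}$ conjugate for $0<\alpha<\alpha_*$. For any given map, a generic second map is not $C^{1+\alpha}$ conjugate to it for any $\alpha>\alpha_*$. We also obtain a necessary and sufficient arithmetic condition for $C^{1+\varepsilon}$ rigidity.

## 1. Results

Fix $c>0$ with $c\neq1$, and an irrational $\rho=[a_1,a_2,\dots]\in(0,1)$. Its denominators are $q_0=1$, $q_1=a_1$, $q_{n+1}=a_{n+1}q_n+q_{n-1}$.

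Let $\mathcal B^r$ be the space of orientation-preserving homeomorphisms $f$ of $\mathbb T=\mathbb R/\mathbb Z$ with rotation number $\rho$ that are $C^r$ on $[0,1]$, with $f'>0$ and $f'(1)/f'(0)=c$. It carries the $C^r[0,1]$ topology. We write $Nf=f''/f'$ and $Sf=(Nf)'-\frac12(Nf)^2$.

The rotation number is strictly monotone at irrational values. So $f\mapsto\log (f'/f'(0))$ identifies $\mathcal B^r$ with a closed affine subspace of $C^{r-1}[0,1]$. In particular, $\mathcal B^r$ is a Baire space and contains exactly one fractional linear map, which we call $M$.

Two maps in $\mathcal B^3$ have a unique topological conjugacy fixing $0$. It is the only candidate for a conjugacy by a diffeomorphism.

### Previous results

For maps of class $C^{2+\varepsilon}$ outside the break, the following is known.

- The conjugacy is $C^1$ for almost every $\rho$ (Khanin–Kocić [KK2], Khanin–Kocić–Mazzeo [KKM]), but not for every $\rho$ [KK1].
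- For $\rho$ of bounded type it is $C^{1+\alpha}$ for some unspecified $\alpha>0$. See Khanin–Khmelev [KKh], Khanin–Teplinsky [KT] and the discussion in [GKK]. A recent extension to several small breaks is in [GGY].
- For almost every $\rho$, $C^{1+\alpha}$ rigidity fails for all $\alpha>0$ (Kocić [Ko]).

To our knowledge, the best obstruction valid for all $\rho$ is the following.

**Theorem (Goncharuk–Khanin–Kudryashov [GKK]).** *There is $\nu(c)\in(0,1)$ such that no $f\in\mathcal B^3$ with $Sf<0$ is $C^{1+\alpha}$ conjugate to $M$ with $\alpha>1-\nu(c)$.*

In [GKK, §8.1] the authors state the expectation that two generic maps are not $C^2$ conjugate.

### New results

Put $x_k=f^k(0)$, and let $\Delta_n$ be the closest-return arc between $0$ and $x_{q_n}$. The dynamical partition $\mathcal P_n$ consists of the *long atoms* $f^j\Delta_{n-1}$, $0\le j<q_n$, and the *short atoms* $f^j\Delta_n$, $0\le j<q_{n-1}$. Define

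$$
\ell_n=\min_{0\le j<q_n}|f^j\Delta_{n-1}|,\qquad Z_n=\sum_{0\le j<q_n}|f^j\Delta_{n-1}|^2,\qquad \alpha(f)=\liminf_{n\to\infty}\frac{\log Z_n}{\log \ell_n},
$$

and set
$$\alpha_*=\alpha_*(c,\rho)=\alpha(M).$$

Call a pair of maps *extremal* if they are not $C^{1+\alpha}$ conjugate for any $\alpha>\alpha_*$.

Put $\hat a_k=a_k$ if $(-1)^k\log c>0$, and $\hat a_k=1$ otherwise. Call $\rho$ *tame* if $\log\hat a_k=o(k)$. Almost every $\rho$ is tame.

Finally, put $\mathcal S(f)=\int Sf\,dm_2^f$. Here $m_2^f$ is the unique non-atomic probability measure with $m_2^f(fE)=\int_E(f')^2dm_2^f$ (Lemma 5).

**Theorem 1.** *Let $c\ne1$, let $\rho$ be any irrational number in $(0,1)$, and let $r\in\{4,5,\dots,\infty\}$.*

**(a)** *Any two maps in $\mathcal B^4$ are $C^{1+\alpha}$ conjugate for all $0<\alpha<\alpha_*$.*

**(b)** *For every $g\in\mathcal B^r$, the set of $f\in\mathcal B^r$ for which $(f,g)$ is extremal is residual.*

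**(c)** *Let $f\in\mathcal B^3$ and $g\in\mathcal B^4$. If $\mathcal S(f)$ and $\mathcal S(g)$ have different signs in $\{-,0,+\}$, then $(f,g)$ is extremal. In particular, $(f,M)$ is extremal whenever $Sf\not\equiv0$ does not change sign.*

**(d)** *Let $\rho$ be tame. There is a continuous function $\mathcal J:\mathcal B^4\to\mathbb R$ such that $(f,g)$ is extremal whenever $\mathcal J(f)\ne\mathcal J(g)$. For every $f\in\mathcal B^4$ there is a trigonometric polynomial $\phi$ such that the maps $f_t\in\mathcal B^4$ with $f_t'$ proportional to $f'e^{t\phi}$ satisfy $\mathcal J(f_t)\neq\mathcal J(f)$ for all small $t\ne0$.*

Thus, for tame $\rho$, the set in (b) contains an open dense set. If $f$ in (d) is analytic on $[0,1]$, so are the maps $f_t$.

**Theorem 2.** *Put $\Sigma_n=\sum_{k\le n}(\hat a_k+\log a_k)$.*

**(a)** *There is $C=C(c)$ such that*
$$C^{-1}\liminf_{n\to\infty}\frac n{\Sigma_n}\le\alpha_*\le C\liminf_{n\to\infty}\frac n{\Sigma_n}.$$
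*Hence $C^{1+\varepsilon}$ rigidity holds in $\mathcal B^r$ ($4\le r\le\infty$) for some $\varepsilon>0$ if and only if $\Sigma_n=O(n)$.*

**(b)** *We always have $\alpha_*\le1-\nu(c)$.*

**(c)** *If $a_k\le\bar a$ for all $k$, then*
$$1-5\bar a\,|\log c|\le\alpha_*\le \frac{C(\bar a)}{|\log c|}.$$

Theorem 1(c) extends the theorem of [GKK] and replaces its exponent by the optimal one. Theorem 1(b), together with Theorem 2(b), proves the genericity statement expected there. Theorem 2(c) shows that $\nu(c)$ must tend to $0$ as $c\to1$. It also shows that no rigidity exponent works for all $c$, even for the golden mean.

We do not decide the endpoint case $\alpha=\alpha_*$, and we do not treat critical circle maps. The theorem of [GKK] is used only for Theorem 2(b).

The upper bound on regularity combines the cross-ratio argument of [GKK] with the automorphic measures of Douady and Yoccoz [DY]. The main new ingredient is a sharp estimate for the linearized conjugacy equation (Proposition 9). It gives both the lower bound and the density statement in Theorem 1(d).

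## 2. Geometry of the partitions

Let $f\in\mathcal B^3$ with $\|\log f'\|_{C^2}\le K$. In this section, constants in $\lesssim$, $\asymp$, $O(\cdot)$ and the meaning of "large $n$" depend only on $c$ and $K$.

We use the classical Denjoy estimates, which hold for maps with breaks and for one-sided derivatives ([H, Ch. VI], [KV]).

- **(D1)** $|\log (f^{q_n})'|\le\operatorname{var}_{\mathbb T}\log f'$.
- **(D2)** If the arcs $f^jJ$, $0\le j<k$, have bounded overlap, then $(f^j)'\asymp|f^jJ|/|J|$ on $J$ for $j\le k$. If $J$ joins $y$ to $f^{q_{n-1}}y$ and $k=q_n$, these arcs have disjoint interiors.
- **(D3)** Atoms of $\mathcal P_n$ have length $\lesssim\theta^n$, where $\theta=\theta(c,K)<1$.

The map $f^{q_{n-1}}$ sends short atoms into long ones, so the long atoms have total length $\asymp1$. Therefore
$$\max(\ell_n,1/q_n)\lesssim Z_n\lesssim\theta^n,\qquad \alpha(f)\le1. \tag{1}$$
Every atom of $\mathcal P_n$ contains a long atom of $\mathcal P_{n+1}$, so it has length at least $\ell_{n+1}$.

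Suppose the arcs $f^jJ$, $j<k$, have disjoint interiors not containing $0$. The chain rule and (D2) give, on $J$,
$$|J|\,|Nf^k|\lesssim1,\qquad |J|^2|Sf^k|\lesssim\sum_{j<k}|f^jJ|^2. \tag{2}$$
So $f^k:J\to f^kJ$, rescaled to unit intervals, has bounded $C^3$ norm and derivative $\asymp1$.

The *level-$n$ coordinate* is the affine coordinate $z$ in which $\Delta_{n-1}=[-1,0]$ and $\Delta_n=[0,\beta]$. It preserves orientation exactly when $n$ is even. Put $I_n=\Delta_{n-1}\cup\Delta_n$. In this coordinate write
$$F=f^{q_n}|_{\Delta_{n-1}},\qquad G=f^{q_{n-1}}|_{\Delta_{n-2}},\qquad p(z)=F(z)-z,\qquad a=a_{n+1},$$
$$z_i=F^i(-1),\qquad J_i=[z_i,z_{i+1}],\qquad d_i=|J_i|\qquad(0\le i\le a).$$
Then $J_0=G\Delta_n$ and $J_a=f^{q_{n+1}}\Delta_n\subset I_{n+1}$. The interval $[-1,0]$ is the union of $J_0,\dots,J_{a-1}$ and $\Delta_{n+1}=[z_a,0]\subset J_a$. By (D1) and (D2),
$$d_0\asymp d_a\asymp\beta\lesssim1,\quad d_{i+1}\asymp d_i,\quad p\asymp d_i\text{ on }J_i\cap[-1,0],\quad (F^i)'\asymp d_i/d_0\text{ on }J_0. \tag{3}$$

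The next lemma goes back to Khanin and Vul [KV]. We include a proof because we need uniform constants.

**Lemma 3.** *For large $n$, $|F''|\asymp1$, and $F''$ has the sign of $(-1)^n\log c$.*

*Proof.* The function $y=(F')^{-1/2}\asymp1$ satisfies $y''=-\frac12(SF)y=O(Z_n)$. Hence
$$NF=-2y'/y=\mathrm{const}/y+O(Z_n). \tag{4}$$
Put $t_n=(\log c)^{-1}\int_{\Delta_{n-1}}Nf^{q_n}\,dx$. This sequence is bounded. Summing $\int Nf$ over the atoms of $\mathcal P_n$ gives
$$\int_{\Delta_{n-1}}Nf^{q_n}dx+\int_{\Delta_n}Nf^{q_{n-1}}dx=\log c .$$
By (3) at level $n-1$, we have $|\Delta_{n-2}\setminus\Delta_n|\asymp|\Delta_{n-2}|$. So (4) at level $n-1$ yields
$$t_n=1-\vartheta_nt_{n-1}+O(\theta^n),\qquad 0\le\vartheta_n\le1-\eta,$$
with a constant $\eta>0$. The maps $t\mapsto1-\vartheta_nt$ are uniform contractions preserving $[\eta,1]$. Thus $t_n\ge\eta/2$ for large $n$. Since $\int_{-1}^0NF\,dz=(-1)^nt_n\log c$, the lemma follows from (4). ∎

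So $\hat a_{n+1}=a$ when $F$ is concave, and $\hat a_{n+1}=1$ when $F$ is convex. Part (ii) below is a form of Yoccoz's lemma on almost parabolic maps (see [dFdM]).

**Lemma 4.** *Let $n$ be large, and let $\delta=\min p=p(z_*)$.*

*(i) If $F$ is concave, then $p\asymp\beta+|z|(1+z)$ and $a\asymp\log(2+1/\delta)$.*

*(ii) If $F$ is convex, then $\beta\asymp1$, $p\asymp\delta+(z-z_*)^2$, $|p'|\lesssim\sqrt p$, and*
$$a\asymp\delta^{-1/2},\qquad\sum_{i<a}d_i^{-1}\asymp a/\delta,\qquad1+\min(i,a-i)\lesssim d_i^{-1/2}.$$

*(iii) $Z_{n+1}\asymp Z_n$ and $\ell_{n+1}\asymp\delta\ell_n$.*

*Consequently, for all $n$ beyond an index depending on $f$,*
$$\log(1/Z_n)\asymp n,\qquad\log(1/\ell_n)\asymp\Sigma_n. \tag{5}$$

*Proof.* We have $p>0$, $|p''|\asymp1$ and $p(-1)\asymp p(0)=\beta$. In particular $\max p\asymp1$.

In the concave case the stated shape of $p$ follows at once. In the convex case the maximum is at an endpoint, so $\beta\asymp1$. If $z_*$ is interior, the bounds on $p$ and $p'$ follow from Taylor's formula. Otherwise $p\asymp1$ and they are trivial.

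By (3), $a\asymp\int_{-1}^0dz/p$ and $\sum_{i<a} d_i^{-1}\asymp\int_{-1}^0dz/p^2$. In the convex case, if $z_i\le z_*$ then $i\lesssim\int_{-1}^{z_i}dz/p\lesssim p(z_i)^{-1/2}$. The same bound holds for $a-i$ if $z_i\ge z_*$. This proves (i) and (ii).

The long atoms of $\mathcal P_{n+1}$ are of two kinds. The arcs $f^jJ_i$, with $i<a$ and $j<q_n$, have length $\asymp d_i|f^j\Delta_{n-1}|$. The arcs $f^j\Delta_n$, with $j<q_{n-1}$, have length $\asymp|f^jJ_0|$. Since $\max_{i<a} d_i\asymp1$ and $\min_{i<a} d_i\asymp\delta$, we get (iii).

The first estimate in (5) follows from (iii) and (1). In both cases, $\log(2+1/\delta)\asymp\hat a_{n+1}+\log a_{n+1}$. So, up to additive constants depending on $f$,
$$C^{-1}\Sigma_n-Cn\le\log(1/\ell_n)\le C\Sigma_n.$$
Also $\log(1/\ell_n)\gtrsim n$ by (D3). Together these give the second estimate. ∎

## 3. Automorphic measures

Lemmas 5 and 6 are versions, for maps with a break, of results of Douady and Yoccoz [DY].

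**Lemma 5.** *Let $f\in\mathcal B^3$ and $s\in\mathbb R$. There is a unique non-atomic probability measure $m_s=m_s^f$ with $m_s(fE)=\int_E(f')^sdm_s$. It has full support.*

*Moreover, suppose that for a sequence of integers $k\to\infty$ we are given a point $y$ and positive numbers $w_0,\dots,w_k$, all depending on $k$. Assume that $w_{j+1}/w_j$ lies between the infimum and the supremum of $f'$ on the $\delta_k$-neighbourhood of $f^jy$, where $\delta_k\to0$. Then*
$$\nu_k=\frac{\sum_{j<k}w_j^s\,\delta_{f^jy}}{\sum_{j<k}w_j^s}\longrightarrow m_s\quad\text{weakly}.$$

*Proof.* Fix $l$. For large $k$, at most one of any $q_l$ consecutive points of an orbit is within $\delta_k$ of $0$. So (D1) gives $w_{j+q_i}\asymp w_j$ for $1\le i\le l$, with constants independent of $l$. Each weight is therefore comparable to $l$ others. As $l$ is arbitrary, the largest normalized weight tends to $0$.

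Let $J$ be an open arc so short that the arcs $f^{q_i}J$, $1\le i\le l$, are disjoint. Then $\nu_k(f^{q_i}J)\gtrsim\nu_k(J)-o(1)$, so $\limsup\nu_k(J)\lesssim1/l$. Hence every weak limit $m$ is non-atomic.

Small neighbourhoods of the break thus carry little mass. Shifting the index $j$ gives $\int(\varphi\circ f)(f')^sdm=\int\varphi\,dm$ for continuous $\varphi$, which is the required transformation rule. Taking $w_j=(f^j)'(y)$ proves existence. The support is invariant, so it is the whole circle.

For uniqueness, let $m$ be any such measure. By (D1) the long atoms of $\mathcal P_n$ carry mass $\asymp1$. By (D2), each long atom $\Delta$ then satisfies
$$m(\Delta)\asymp|\Delta|^s\Big/\sum_{j<q_n}|f^j\Delta_{n-1}|^s.$$
Every short atom is long at the next level. So any two such measures $m,m'$ are uniformly comparable on atoms, and hence equivalent. If $m\ne m'$, the normalized positive and negative parts of $m-m'$ would be two mutually singular measures of the same kind. This is impossible. ∎

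**Lemma 6.** *Suppose $f,f_t\in\mathcal B^3$ and $f_t=f+tv+o(t)$ uniformly. Then $\int v\circ f^{-1}\,dm_{-1}=0$.*

*Proof.* Use the lifts with translation number $\rho$. For every $k$ and $t$ there is a point $y$ with $f_t^k(y)=f^k(y)$, by strict monotonicity of the rotation number.

Put $y_j=f^jy$ and $y_j'=f_t^jy$. Let $w_{j+1}/w_j$ be the difference quotient of $f$ between $y_j$ and $y_j'$, or a one-sided derivative if the points coincide. Then
$$\frac{y'_{j+1}-y_{j+1}}{w_{j+1}}-\frac{y'_j-y_j}{w_j}=\frac{(f_t-f)(y_j')}{w_{j+1}}.$$
Sum over $j<k$, and let $t=t_k\to0$ sufficiently fast. This gives
$$\sum_{j=1}^kw_j^{-1}\big(v(f^{-1}y_j)+o(1)\big)=0.$$
Now apply Lemma 5 with $s=-1$. ∎

The next proof follows the idea of Dzhalilov and Khanin [DK] for the invariant measure.

**Lemma 7.** *The measure $m_2$ is singular with respect to Lebesgue measure.*

*Proof.* The density $\varrho$ of its absolutely continuous part satisfies $\varrho\circ f=f'\varrho$ almost everywhere. Suppose $y$ is a Lebesgue point with $\varrho(y)>0$.

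Let $Q_n\ni y$ be the arc from $f^{-2q_{n-1}}y$ to $f^{2q_{n-1}}y$. It consists of four fundamental arcs of $f^{q_{n-1}}$, of comparable lengths. The arc $f^{q_n}Q_n$ also contains $y$. By (D1), both $\varrho$ and $\varrho\circ f^{q_n}$ tend to $\varrho(y)$ in normalized Lebesgue measure on $Q_n$. So $\log(f^{q_n})'\to0$ in the same sense.

On the other hand, by (D2) this function has derivative $O(1/|Q_n|)$ between its jumps. The jumps all equal $-\log c$ and occur at the points $f^{-j}(0)$, $0\le j<q_n$. One of these points lies in the two middle fundamental arcs. For a small fixed $\eta$, the values on its two sides, within distance $\eta|Q_n|$, differ by at least $|\log c|/2$. This is a contradiction. ∎

## 4. The obstruction

Let $f,g\in\mathcal B^3$, and let $h$ be a $C^1$ diffeomorphism with $h\circ f=g\circ h$. Put
$$\sigma=(Sg\circ h)(h')^2-Sf,\qquad\mathcal I(f,g)=\int\sigma\,dm_2^f .$$
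The chain rule and the uniqueness in Lemma 5 give
$$h_*\big((h')^2m_2^f\big)=\kappa\, m_2^g\ \text{ with }\kappa>0,\qquad\text{so}\qquad\mathcal I(f,g)=\kappa\,\mathcal S(g)-\mathcal S(f). \tag{6}$$

**Proposition 8.** *If $\mathcal I(f,g)\ne0$ and $h\in C^{1+\alpha}$ with $0<\alpha\le1$, then $\alpha\le\alpha(f)$.*

*Proof.* As in [GKK], for $J=[x,y]$ put
$$\xi_f(J)=\log f'(x)+\log f'(y)-2\log\frac{|fJ|}{|J|}.$$
Then $\xi_{g\circ h}(J)=\xi_g(hJ)+\xi_h(J)$. The mean value theorem gives $\xi_h(J)=O(|J|^\alpha)$. If $0$ is not interior to $J$, Taylor's formula gives $\xi_f(J)=(\frac16Sf+o(1))|J|^2$ uniformly as $|J|\to0$, with $Sf$ evaluated at any interior point of $J$.

Take a long atom of $\mathcal P_n$ of length $\ell_n$. At most one of its first $q_n$ iterates contains $0$ in its interior. So it has a subarc $J$, with $|J|\ge\ell_n/2$, for which none does. By (D1) and (D2),
$$\sum_{j<q_n}|f^jJ|^2\asymp Z_n,\qquad|f^{q_n}J|\asymp\ell_n.$$
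For an interior point $y$ of $J$,
$$\xi_h(f^{q_n}J)-\xi_h(J)=\sum_{j<q_n}\big(\xi_g(hf^jJ)-\xi_f(f^jJ)\big)=\frac16\sum_{j<q_n}\big(\sigma(f^jy)+o(1)\big)|f^jJ|^2 .$$
The function $\sigma$ is bounded and continuous off $0$. By Lemma 5 with $w_j=|f^jJ|$, the right side equals $\frac16(\mathcal I(f,g)+o(1))\sum_j|f^jJ|^2$. Hence $Z_n=O(\ell_n^\alpha)$, and so $\alpha\le\alpha(f)$. ∎

## 5. The linearized conjugacy equation

In this section $\rho$ is tame, $f\in\mathcal B^4$, and $\|\log f'\|_{C^3}\le K$. Put
$$\gamma_n=\hat a_{n+1}^2Z_n,\qquad\Omega_f(t)=t+\sum_n\gamma_n\min(1,t/\ell_{n+2}).$$
By (1), the series $\sum\gamma_n$ converges uniformly over all such $f$. So $\Omega_f$ is a concave modulus of continuity.

**Proposition 9.** *Let $v\in C^3[0,1]$. Assume that $v$ and $v'/f'$ are continuous on $\mathbb T$, and that $\int v\circ f^{-1}dm_{-1}=0$. Then there is $u\in C^1(\mathbb T)$ with*
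$$u\circ f=f'u+v,\qquad u(0)=0,$$
*such that*
$$\|u\|_{C^1}\le\varepsilon\|v\|_{C^3}+C_\varepsilon\|v\|_{C^2}\quad\text{for every }\varepsilon>0, \tag{7}$$
$$|u'(x)-u'(y)|\le C\|v\|_{C^3}\,\Omega_f(|x-y|). \tag{8}$$
*The constants depend only on $c$, $\rho$, $K$ and, in (7), on $\varepsilon$.*

*Proof.* We choose an approximate solution near $0$, spread it over $\mathcal P_n$ using the equation, and compare consecutive levels.

We treat the unknowns as vector fields. Thus the rescaling $x=bz$ replaces $V(x)$ by $V(bz)/b$. The push-forward $W=f_*V$ satisfies
$$
\begin{aligned}
W\circ f&=f'V, & (W''\circ f)f'&=V''+Nf\,V'+(Nf)'V,\\
W'\circ f&=V'+Nf\,V,\qquad & (W'''\circ f)(f')^2&=V'''+2Sf\,V'+(Sf)'V .
\end{aligned}\tag{9}
$$
Put $TV=f_*V+v\circ f^{-1}$. We seek a fixed point of $T$. Note that $T^jV-T^jW=f^j_*(V-W)$.

Write $\mu=m_{-1}$. Let $\mathcal V$ be the three-dimensional space of $C^2$ fields $V$ on $(-\frac12,\frac12)$ such that $V(0)=0$ and the distribution $V'''$ is a constant multiple of $\mu$.

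We will twice use the following consequence of the mean value theorem. On an interval $[s,t]$ of length $\asymp1$,
$$\|W\|_{C^2}\lesssim|W(s)|+|W(t)|+|W'(t)-W'(s)|+\operatorname{osc}W''. \tag{10}$$

In Steps 1–5, $n$ is large and we use the level-$n$ coordinate unless we say otherwise.

### Step 1. A uniformly solvable jet problem

For $V\in\mathcal V$, let $\Phi_nV\in\mathbb R^3$ be the right 2-jet of $G_*V-V$ at $-1=G(0)$. We claim that
$$\|V\|_{C^2(I_n)}\lesssim|\Phi_nV|. \tag{11}$$

Let $\zeta=G^{-1}(0)\in\Delta_{n-2}$. Then $\beta<\zeta\asymp1$. By (2) at level $n-1$, $G$ has bounded $C^3$ norm on $[0,\zeta]$ and $|SG|\lesssim Z_n$ there.

Let $\bar G$ be the fractional linear map with the same 2-jet as $G$ at $0$. The function $(G')^{-1/2}$ has second derivative $O(Z_n)$, while $(\bar G')^{-1/2}$ is affine. Hence $\|G-\bar G\|_{C^2[0,\zeta]}\lesssim Z_n$.

The field
$$X(z)=\frac{z-\bar G(z)}{\sqrt{\bar G'(z)}}$$
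is a polynomial of degree at most two, and $\bar G_*X=X$. By (D1), $z-G(z)\asymp1$ on $[0,\zeta]$. So $X\asymp1$ there, and $X$ has bounded coefficients. By invariance, $X\asymp1$ on $\bar G[0,\zeta]=[-1,O(Z_n)]$ as well. Thus $X\asymp1$ on $I_n$.

Put $[V,X]=V''X-V'X'+VX''$. Its derivative is $XV'''$. By (9) it is invariant under fractional linear push-forwards. Since $V(0)=0$, the fields $G_*V$ and $\bar G_*V$ have the same 2-jet at $-1$. Therefore
$$\int_{-1}^0X\,dV''=[V,X](0)-[V,X](-1)=[G_*V-V,X](-1)=O(|\Phi_nV|).$$
The measure $dV''$ is a multiple of $\mu$, and $\mu(\Delta_n)\asymp\mu(J_0)\le\mu(\Delta_{n-1})$. So $\operatorname{osc}_{I_n}V''\lesssim|\Phi_nV|$.

The first two components of $\Phi_nV$ are $-V(-1)$ and $V'(0)-V'(-1)$. Now (10) on $[-1,0]$, together with the oscillation bound on $I_n$, gives (11).

In particular $\Phi_n$ is invertible. So there is a unique $V_n\in\mathcal V$ such that $T^{q_{n-1}}V_n-V_n$ has zero right 2-jet at $-1$. Define a piecewise $C^2$ field on the circle by
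$$u_n=T^jV_n\quad\text{on the atoms }f^j\Delta_{n-1}\text{ and }f^j\Delta_n\text{ of }\mathcal P_n .$$
In the original coordinate, put
$$U_n=\sup(|u_n|+|u_n'|),\qquad\epsilon_n=Z_n(\|v\|_{C^3}+U_n).$$
The error $Tu_n-u_n$ vanishes outside $I_n$. On $I_n$ it equals
$$B=T^{q_{n-1}}V_n-V_n\ \text{ on }[-1,z_1],\qquad A=A_n=T^{q_n}V_n-V_n\ \text{ on }[z_1,\beta].$$

### Step 2. The error is $O(\epsilon_n)$

In the original coordinate write $V_n'''=t\mu$. The last identity in (9) holds for measures, and the transformation rule of $\mu$ says that it carries $t\mu$ to $t\mu$. So along both families of atoms we have $(T^jV_n)'''=t\mu+\varrho_j\,dx$, where $\varrho_0=0$ and
$$(\varrho_{j+1}\circ f)(f')^2=\varrho_j+O(\|v\|_{C^3}+U_n).$$
Hence
$$|\varrho_k\circ f^k|\,\big((f^k)'\big)^2\lesssim(\|v\|_{C^3}+U_n)\sum_{j<k}\big((f^j)'\big)^2 .$$
We use this on $\Delta_{n-1}$ with $k=q_n$, and on $\Delta_n$ with $k=q_{n-1}$. In both cases $(f^k)'\asymp1$. Also $(f^j)'\asymp|f^j\Delta_{n-1}|/|\Delta_{n-1}|$, by (D2) applied to $\Delta_{n-1}$ and to $I_n$ respectively.

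The terms $t\mu$ cancel in $A$ and $B$. After rescaling we obtain $|A'''|,|B'''|\lesssim\epsilon_n$. As $B$ has zero 2-jet at $-1$ and $d_0\asymp\beta$,
$$\|B\|_{C^2}\lesssim\epsilon_n\beta. \tag{12}$$

Next, $V_n(0)=0$, and $v$ and $v'/f'$ are continuous. So $TV_n$ is $C^1$ at $x_1$, and therefore $T^{q_n+q_{n-1}}V_n$ is $C^1$ at $z_1$. Just to the left of $z_1$ this field equals $V_n+B+G_*A$. Just to the right it equals $V_n+A+F_*B$. Since $F_*B$ has zero 1-jet at $z_1$,
$$A-G_*A\ \text{ and }\ B\ \text{ have the same 1-jet at }z_1=G(\beta). \tag{13}$$
Here each term is represented by its one-sided jet.

Write $A=sX+\tilde A$, with the constant $s$ chosen so that $\tilde A(\beta)=0$. The 1-jet of $G_*X-X$ at $z_1$ is $O(Z_n)$. So (12) and (13) show that $\tilde A(z_1)$ and $\tilde A'(z_1)-\tilde A'(\beta)$ are $O(\epsilon_n+Z_n|s|)$. The interval $[z_1,\beta]=F[-1,0]$ has length $\asymp1$, so (10) gives
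$$\|\tilde A\|_{C^2}\lesssim\epsilon_n+Z_n|s|.$$

Finally, $\int f_*u_n\,d\mu=\int u_n\,d\mu$. So the integral hypothesis on $v$ gives
$$\int_{-1}^{z_1}B\,d\mu+\int_{z_1}^\beta A\,d\mu=0 .$$
Here $X\asymp1$ and $\mu[z_1,\beta]\asymp\mu[-1,0]\ge\mu[-1,z_1]$. Thus $|s|\lesssim\epsilon_n+Z_n|s|$. For large $n$ we conclude that
$$\|A\|_{C^2}\lesssim\epsilon_n. \tag{14}$$

### Step 3. Comparing $V_{n+1}$ with $V_n$

Put
$$\epsilon=\epsilon_n+\epsilon_{n+1},\qquad D=V_{n+1}-V_n,\qquad \lambda=A(\beta)/\beta.$$
Then $|\lambda|\beta\lesssim\epsilon$. By the definition of $V_{n+1}$, the field $F_*D-D+A$ has zero left 2-jet at $\beta$.

For $E(z)=\lambda z$, formula (9) shows that the 2-jet of $F_*E-E$ at $\beta$ is $(-A(\beta),0,O(|\lambda|))$. So the 2-jet of $F_*(D-E)-(D-E)$ there is $(0,O(\epsilon),O(\epsilon/\beta))$.

Passing to the level-$(n+1)$ coordinate multiplies second derivatives by $-\beta$. Hence $\Phi_{n+1}(D-E)=O(\epsilon)$. By (11), back in the level-$n$ coordinate,
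$$|D-\lambda z|\lesssim\epsilon\beta,\qquad|D'-\lambda|\lesssim\epsilon,\qquad|D''|\lesssim\epsilon/\beta\qquad\text{on }I_{n+1}. \tag{15}$$

For $0\le i\le a$, put $e_i=T^{q_{n-1}+iq_n}V_{n+1}-V_n$ on $J_i$. For $i<a$ this is $u_{n+1}-u_n$. We have
$$e_0=B+G_*D,\qquad e_{i+1}=F_*e_i+A,\qquad e_a=A_{n+1}+D. \tag{16}$$

Let $\eta_i=e_i(z_i)$. Since $T^{q_n}V_{n+1}$ and $V_{n+1}$ agree at $\beta$, we also have $e_i(z_{i+1})=\eta_{i+1}$ for $i<a$.

Put $R=A\circ F$, so that $\|R\|_{C^2[-1,0]}\lesssim\epsilon$. By (16), (15), and (14) at level $n+1$,
$$\eta_{i+1}-\eta_i=p'(z_i)\eta_i+R(z_i),\qquad\eta_0=0,\qquad\eta_a=\lambda z_a+O(\epsilon\beta). \tag{17}$$
With $\pi_i=d_0(F^i)'(-1)\asymp d_i$, the recurrence reads
$$\frac{\eta_{i+1}}{\pi_{i+1}}-\frac{\eta_i}{\pi_i}=\frac{R(z_i)}{\pi_{i+1}}. \tag{18}$$

### Step 4. Solving the recurrence

Put $\epsilon'=\hat a_{n+1}^2\epsilon$. We claim that
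$$|\lambda|\lesssim\epsilon',\qquad|\eta_{i+1}-\eta_i|\lesssim\epsilon'd_i\quad(0\le i<a). \tag{19}$$

*Concave case.* Here $\epsilon'=a^2\epsilon$. We have $R(0)=\lambda\beta$. By (12) and (13), $R(-1)=G'(\beta)\lambda\beta+O(\epsilon\beta)$. Linear interpolation and Lemma 4(i) give
$$R=\lambda\beta\chi+O(\epsilon p),$$
where $\chi$ is a positive affine function with $\chi\asymp1$. Summing (18) and using (17), we get
$$\lambda\Big(\beta\sum_{i<a}\frac{\chi(z_i)}{\pi_{i+1}}+\frac{|z_a|}{\pi_a}\Big)=O(a\epsilon).$$
All terms in the bracket are positive, and the term with $i=0$ is $\asymp1$. So $|\lambda|\lesssim a\epsilon$ and $|R|\lesssim a\epsilon p$. Then (18) gives $|\eta_i|\lesssim a^2\epsilon d_i$, which proves (19).

*Convex case.* Here $\epsilon'=\epsilon$ and $\beta\asymp1$, so $|\lambda|\lesssim\epsilon$. Put
$$b=-R'(z_*)/p''(z_*)=O(\epsilon),\qquad\tilde\eta_i=\eta_i-b,\qquad\tilde R=R+bp'.$$
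Then $\tilde\eta_i$ and $\tilde R$ satisfy the same recurrence, and $\tilde\eta_0,\tilde\eta_a=O(\epsilon)$.

Since $\tilde R'(z_*)=0$ and $\tilde R''=O(\epsilon)$, Lemma 4(ii) gives $\tilde R=\tilde R(z_*)+O(\epsilon p)$. Summing (18) yields
$$|\tilde R(z_*)|\sum_{i<a}d_i^{-1}\lesssim a\epsilon.$$
Thus $|\tilde R(z_*)|\lesssim\epsilon\delta$, and so $|\tilde R|\lesssim\epsilon p$. Now sum (18) from the nearer end:
$$|\tilde\eta_i|\lesssim\epsilon d_i\big(1+\min(i,a-i)\big)\lesssim\epsilon\sqrt{d_i}.$$
As $|p'(z_i)|\lesssim\sqrt{d_i}$, we get $\eta_{i+1}-\eta_i=p'(z_i)\tilde\eta_i+\tilde R(z_i)=O(\epsilon d_i)$. This proves (19).

### Step 5. Comparing $u_{n+1}$ with $u_n$

For $i<a$, put $\kappa_i=d_i\sup_{J_i}|e_i''|$. By (19) and the mean value theorem,
$$|e_i|+|e_i'|\lesssim\epsilon'+\kappa_i .$$
By (12), (15) and (19), $\kappa_0\lesssim\epsilon'$. By (9) and (16),
$$(e_{i+1}''\circ F)F'=e_i''+O(\epsilon'+\kappa_i).$$
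Iterating this and using $(F^i)'\asymp d_i/d_0$, we obtain
$$\kappa_i\lesssim\kappa_0+\sum_{j<i}d_j(\epsilon'+\kappa_j).$$
Since $\sum_{j<a} d_j\le1$, the discrete Gronwall inequality gives $\kappa_i\lesssim\epsilon'$.

On $I_{n+1}$ we have $u_{n+1}-u_n=D$, which is controlled by (15) and (19). So $e=u_{n+1}-u_n$ is now estimated on all of $I_n$. On any other atom of $\mathcal P_n$, $e$ is the push-forward by $f^j$ of its restriction to $\Delta_{n-1}$ or $\Delta_n$.

By (2), we obtain the following bounds in the original coordinate. If $\Delta'\in\mathcal P_{n+1}$ is contained in $\Delta\in\mathcal P_n$, then on $\Delta'$
$$|e|\le\tau_n|\Delta|,\qquad|e'|\le\tau_n,\qquad|e''|\le\frac{\tau_n}{|\Delta'|}\le\frac{\tau_n}{\ell_{n+2}}, \tag{20}$$
where $\tau_n=C\gamma_n(\|v\|_{C^3}+U_n+U_{n+1})$.

### Step 6. Passing to the limit

Choose $n_1$ so large that $\Gamma=C\sum_{n\ge n_1}\gamma_n\le1/8$. Summing the inequalities $U_{n+1}\le U_n+2\tau_n$ gives
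$$\sup_{n\ge n_1}U_n\le2U_{n_1}+4\Gamma\|v\|_{C^3}. \tag{21}$$
The construction of $u_{n_1}$ uses only 2-jets and at most $q_{n_1}$ iterates. Also $\ell_{n_1}$ is bounded below in terms of $K$ and $q_{n_1}$. So, by (11), the piecewise $C^2$ norm of $u_{n_1}$ is at most $C(n_1)\|v\|_{C^2}$. In particular, $\tau_n\le C\gamma_n\|v\|_{C^3}$ for $n\ge n_1$.

Hence $u_n\to u$ and $u_n'\to\psi$ uniformly off the points $x_k$, $k\ge0$. Both limits have one-sided limits everywhere and can jump only at these points. Since $Tu_n=u_n$ outside $I_n$, we have, off the orbit of $0$,
$$u\circ f=f'u+v,\qquad\psi\circ f=\psi+Nf\,u+v'/f' .$$

As $u(0\pm)=0$, the first equation shows that $u$ has no jumps. The second shows that $\psi$ has the same jump at every $x_k$. A uniform limit of piecewise continuous functions cannot have infinitely many equal non-zero jumps. So $\psi$ is continuous too.

By (20), $|u-u_n|\le|\Delta|\sum_{k\ge n}\tau_k$ on each $\Delta\in\mathcal P_n$. So the absolute values of the jumps of $u_n$ sum to at most $2\sum_{k\ge n}\tau_k$, which tends to $0$. It follows that $u'=\psi$ as distributions, and $u\in C^1(\mathbb T)$.

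Estimate (7) follows from (21) by taking $n_1$ large in terms of $\varepsilon$.

For (8), fix $n_1$. By (7) it suffices to consider $\ell_{n+2}<|x-y|\le\ell_{n+1}$ with $n\ge n_1$. At most one endpoint of $\mathcal P_n$ lies strictly between $x$ and $y$. Therefore
$$
\begin{aligned}
|u'(x)-u'(y)|&\le4\sup|u'-u_n'|+|x-y|\sup|u_n''|\\
&\le4\sum_{k\ge n}\tau_k+|x-y|\Big(C\|v\|_{C^2}+\sum_{n_1\le k<n}\frac{\tau_k}{\ell_{k+2}}\Big).
\end{aligned}
$$
Since $\ell_k$ is non-increasing, this gives (8). ∎

### Integrating along a path

Let $\phi\in C^3[0,1]$ with $\phi(0)=\phi(1)$. Let $f_t\in\mathcal B^4$ be the map with
$$f_t'=f'e^{t\phi}\Big/\int_0^1f'e^{t\phi}\,dx .$$
Let $h_t$ be the topological conjugacy with $h_t\circ f=f_t\circ h_t$ and $h_t(0)=0$.

**Corollary 10.** *Let $\rho$ be tame. Suppose $\|\log f_s'\|_{C^3}\le K$ for all $s$ between $0$ and $t$. Then $h_t$ is a $C^1$ diffeomorphism, $\log h_t'$ has modulus of continuity $O(\Omega_f)$, and for every $\varepsilon>0$*
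$$\|\log h_t'\|_{C^0}\le|t|\big(\varepsilon\|\phi\|_{C^2}+C_\varepsilon\|\phi\|_{C^1}\big),\qquad C_\varepsilon=C(\varepsilon,c,\rho,K). \tag{22}$$

*Proof.* The graphs of any two maps $f_s$ intersect, so $s\mapsto f_s(0)$ is Lipschitz with constant $O(\|\phi\|_{C^0})$. Thus $v_s=\partial_sf_s$ exists for almost every $s$, and $\|v_s\|_{C^k}\lesssim\|\phi\|_{C^{k-1}}$ for $k=2,3$.

The function $v_s'/f_s'$ equals $\phi$ plus a constant. Together with Lemma 6, this shows that Proposition 9 applies to $(f_s,v_s)$. Call the solution $u^s$.

The function $s\mapsto h_s(x_k)=f_s^k(0)$ is Lipschitz. By induction on $k$, its derivative is $u^s(h_s(x_k))$ almost everywhere. So, for an arc $J$ with endpoints in the forward orbit of $0$,
$$\partial_s\log|h_sJ|=\frac1{|h_sJ|}\int_{h_sJ}(u^s)'\,dx. \tag{23}$$
By (7) and the density of the orbit, the maps $h_s$ are uniformly bi-Lipschitz. The bound (22) holds for the logarithms of all difference quotients of $h_t$.

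It follows that $\Omega_{f_s}\le C\Omega_f$. Let $J,J'$ be subarcs of an arc of length $d$. By (8) and (23),
$$\Big|\log\frac{|h_tJ|}{|J|}-\log\frac{|h_tJ'|}{|J'|}\Big|\le C\,\Omega_f(d).$$
So $h_t$ is $C^1$ with the stated modulus of continuity. ∎

## 6. Proof of Theorem 1

Let $\rho$ be tame and $f,g\in\mathcal B^4$. Apply Corollary 10 with $\phi=\log g'-\log f'$ and $t=1$. It shows that $f$ and $g$ are $C^1$ conjugate, so $\alpha(f)=\alpha(g)$.

If $\rho$ is not tame, then $\Sigma_n/n$ is unbounded, and (5) gives $\alpha(f)=0$ for every $f$. In both cases,
$$\alpha(f)=\alpha_*\quad\text{for all }f\in\mathcal B^4. \tag{24}$$

**Proof of (a).** Let $0<\alpha<\alpha'<\alpha_*$. Then $\rho$ is tame. For large $n$ we have $Z_n\asymp Z_{n+2}\le\ell_{n+2}^{\alpha'}$. By (D3), the series $\sum\gamma_n\ell_{n+2}^{-\alpha}$ converges. For $t\le1$,
$$\Omega_f(t)\le t^\alpha\Big(1+\sum_n\gamma_n\ell_{n+2}^{-\alpha}\Big).$$
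So the conjugacy is $C^{1+\alpha}$ by Corollary 10.

**Proof of (c).** Suppose $f$ and $g$ are $C^{1+\alpha}$ conjugate. By (6), $\mathcal I(f,g)\ne0$. Proposition 8 and (24) give $\alpha\le\alpha(f)=\alpha(g)=\alpha_*$. The last assertion of (c) holds because $\mathcal S(M)=0$ and $m_2^f$ has full support.

**Proof of (d).** Let $k_f$ be the $C^1$ conjugacy from $M$ to $f$, and define
$$\mathcal J(f)=\int(Sf\circ k_f)(k_f')^2\,dm_2^M .$$
If $g\to f$ in $\mathcal B^4$, then $k_g\circ k_f^{-1}\to\mathrm{id}$ in $C^1$ by (22). So $\mathcal J$ is continuous.

By (6), $\mathcal J(g)-\mathcal J(f)$ is a positive multiple of $\mathcal I(f,g)$. If it is non-zero, the pair is extremal by Proposition 8 and (24).

Now fix $f$ and put $K=\|\log f'\|_{C^3}+1$. Let $\eta>0$ be small. By Lemma 7 there is a continuous function $0\le\chi\le1$ with $\int\chi\,dm_2^f>3/4$ and $\int\chi\,dx<\eta$. By Fejér's theorem we may take $\chi$ to be a trigonometric polynomial.

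Let $\phi$ be the mean-zero trigonometric polynomial with $\phi''=\chi-\int\chi\,dx$. Then
$$\|\phi\|_{C^2}=O(1),\qquad\|\phi\|_{C^1}=O(\eta),\qquad\int\phi''dm_2^f\ge\tfrac12 .$$
Corollary 10 applies for small $t$. We have $Sf_t=Sf+t(\phi''-Nf\,\phi')+o(t)$. Since $Sf$ is Lipschitz on $[0,1]$,
$$(Sf_t\circ h_t)(h_t')^2-Sf=t(\phi''-Nf\,\phi')+O(\|\log h_t'\|_{C^0})+o(t).$$
By (22),
$$|\mathcal I(f,f_t)|\ge|t|\big(\tfrac12-C\varepsilon-C_\varepsilon\eta-o(1)\big),$$
where $C$ is independent of $\varepsilon$ and $\eta$, and $C_\varepsilon$ is independent of $\eta$. Choose first $\varepsilon$ and then $\eta$ small. Then $\mathcal J(f_t)\ne\mathcal J(f)$ for all small $t\ne0$.

**Proof of (b).** For tame $\rho$, part (d) shows that $\{f:\mathcal J(f)\ne\mathcal J(g)\}$ is open and dense in $\mathcal B^r$.

Suppose $\rho$ is not tame, so that $\alpha_*=0$. We use a local perturbation, in the spirit of [dFdM]. Let $E_k$ be the set of $f\in\mathcal B^r$ conjugate to $g$ by a diffeomorphism $h$ with $\|\log h'\|_{C^{1/k}}\le k$. These sets are closed by the Arzelà–Ascoli theorem. It suffices to show that they have empty interior.

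Suppose $f$ is an interior point of $E_k$, and put $\alpha=1/k$. Then there are a finite $r'\le r$ and a small $\eta>0$ with the following property. Every $\tilde f\in\mathcal B^r$ with $\|\tilde f-f\|_{C^{r'}}\le\eta$ equals $h\circ f\circ h^{-1}$ with $h$ uniformly bounded in $C^{1+\alpha}$. Below, constants may depend on these data but not on $n$.

Let $\Delta$ be a long atom of $\mathcal P_n(f)$ of length $\ell_n$. The arcs $f^j\Delta$, $0\le j<q_n$, have disjoint interiors, and the sum of their squared lengths is $\asymp Z_n$. So the longest one has length $\gtrsim Z_n$. Its interior contains at most two of the points $x_i$, $0\le i<2q_n$. Hence it contains an open arc $Q$ that avoids these points and has $|Q|\gtrsim Z_n$.

Take smooth bumps $\chi_1,\chi_2\ge0$ with disjoint supports in $Q$, heights $\asymp|Q|^{r'}$, and $C^{r'}$ norms at most $\eta$. By continuity of the rotation number, there is $s\in[0,1]$ for which
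$$\tilde f=f+(1-s)\chi_1-s\chi_2$$
has rotation number $\rho$. Exactly one of the first $q_n$ iterates of $\Delta$ meets $Q$, and $\tilde f=f$ at the endpoints of that iterate. So (D1) and (D2) give
$$\sup_\Delta|\tilde f^{q_n}-f^{q_n}|\gtrsim Z_n^{r'}\ell_n .$$

On the other hand, $h$ fixes the points $x_i$ with $0\le i<2q_n$, which include both endpoints of $\Delta$. So $h'=1$ somewhere in $\Delta$. Hence $|h-\mathrm{id}|\lesssim\ell_n^{1+\alpha}$ on the arc $\Delta\cup f^{q_n}\Delta$, whose length is $\asymp\ell_n$. From $\tilde f^{q_n}\circ h=h\circ f^{q_n}$ and (D1) we get
$$\sup_\Delta|\tilde f^{q_n}-f^{q_n}|\lesssim\ell_n^{1+\alpha}.$$

Thus $Z_n^{r'}\lesssim\ell_n^\alpha$ for all large $n$. By (5), $\Sigma_n=O(n)$, so $\rho$ is tame. This is a contradiction. ∎

## 7. Proof of Theorem 2

**Proof of (a).** Apply (5) to $M$, for which $K$ depends only on $c$. The rigidity criterion then follows from Theorem 1(a) and (b).

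**Proof of (b).** The map $f\in\mathcal B^\infty$ with $f'$ proportional to $c^x$ has $Sf=-\frac12(\log c)^2<0$. If $\alpha_*>1-\nu(c)$, Theorem 1(a) for the pair $(f,M)$ would contradict the theorem of [GKK].

**Proof of (c).** Put $L=|\log c|$.

*Lower bound.* The function $\log M'$ is monotone on $[0,1]$, so its variation on the circle is $2L$. Every positive integer below $q_n$ is a sum of at most $\bar an$ denominators $q_k$. By (D1), every long atom of $\mathcal P_n$ therefore has length at most $e^{2L\bar an}\ell_n$. Hence $Z_n\le e^{2L\bar an}\ell_n$.

Also $\ell_n\le1/q_n$, and $q_n$ grows at least as fast as the Fibonacci numbers. Therefore
$$\alpha_*\ge1-\frac{2L\bar a}{\log\frac{1+\sqrt5}2}\ge1-5\bar aL .$$

*Upper bound.* Let $m_0$ be the invariant probability measure of $M$. We claim that there is $\vartheta=\vartheta(\bar a)\in(0,1)$ such that every arc $J$ contains an arc $J'$ with
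$$m_0(J')=\vartheta\, m_0(J),\qquad|J'|\le e^{-L/6}|J| .$$

Since $\rho$ has bounded type, the middle third of $J$, measured by $m_0$, contains points $y=M^{-i}(0)$ and $M^j(0)$ with $1\le i,j\le C(\bar a)/m_0(J)$. The map $H=M^{i+j}$ sends the first point to the second and has a break of size $c$ at $y$. Its breaks are at $m_0$-distance at least $m_0(J)/C'(\bar a)$ from one another.

On each side of $y$ take two consecutive arcs of measure $\vartheta m_0(J)$. For small $\vartheta$, these four arcs and their $H$-images lie in $J$, and $H$ is fractional linear on each side of $y$ within them. Suppose all eight arcs are longer than $e^{-L/6}|J|$.

Let $y,y',y''$ be the three endpoints on one side. The difference quotients $H[\cdot,\cdot]$ between them lie strictly between $e^{-L/6}$ and $e^{L/6}$. For a fractional linear map,
$$H'(y)=\frac{H[y,y']\,H[y,y'']}{H[y',y'']}.$$
So both one-sided derivatives at $y$ lie strictly between $e^{-L/2}$ and $e^{L/2}$. This is impossible, since their ratio is $e^{\pm L}$. The claim follows.

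Iterating the claim gives, for every $k$, an arc of measure $\vartheta^k/2$ and length at most $e^{-kL/6}$. Atoms of $\mathcal P_n$ have measure at most $1/q_n$. So this arc contains an atom of $\mathcal P_n$ whenever $\vartheta^k\ge4/q_n$. Hence
$$\log\frac1{\ell_{n+1}}\ge\frac{L\log q_n}{6|\log\vartheta|}-O(1).$$
Since $Z_{n+1}\asymp Z_n\gtrsim1/q_n$, we conclude that $\alpha_*\le6|\log\vartheta|/L$. ∎
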